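\documentclass{amsart}
\usepackage{amssymb}
\title{Indestructible countable tightness without trees of conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{{\bf Definition}}
\newtheorem{theorem}{{\bf Theorem}}

\newcommand{\gone}{{\sf G}_1}
\newcommand{\poset}{{\mathbb P}}
\newcommand{\Fn}{{\sf Fn}(\omega_1,\omega,\omega_1)}
\newcommand{\nodes}{{}^{<\omega_1}\omega}
\newcommand{\branches}{{}^{\omega_1}\omega}
\newcommand{\dom}{{\sf dom}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1:}}

\subjclass[2020]{03E40, 54A25, 54A35, 91A44}
\keywords{Countable tightness, countably closed forcing, tightness tree, infinite game}

\begin{document}
\begin{abstract}
Scheepers characterized, in terms of trees and of a game of length $\omega_1$, the points at which countable tightness survives all countably closed forcing. We give a one-page proof of the full theorem. The main construction of the earlier proof, a tree of forcing conditions, is not needed: one descending sequence, recorded during a play of the game, suffices. The proof applies unchanged to the sets that meet every member of an arbitrary ground model family.
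\end{abstract}
\maketitle

A space $X$ is \emph{countably tight at} a point $x$ when every set having $x$ in its closure includes a countable set having $x$ in its closure. Countably closed forcing can destroy this property. Theorem 1 of Scheepers \cite{Sch} lists five statements, each equivalent to the assertion that no such forcing does.

The model for that theorem is Tall's characterization of the indestructibly Lindel\"of spaces \cite{Tall}, which rests on an argument of Shelah \cite{Shelah} and was put in game form by Scheepers and Tall \cite{ST}. Following Shelah, the proof in \cite{Sch} handles an arbitrary countably closed poset by building in it a tree of conditions indexed by $\nodes$. We show that this construction can be omitted. Player ONE offers all the points that can still be forced into a given set, and picks a condition only after TWO has picked a point. The closest earlier use of such bookkeeping that we know is in Kada's preservation theorem for covering games (\cite{Kada}, Section 4).

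Section 1 contains the proof, which uses only the basic theory of forcing. In Section 2 we state it for arbitrary families of sets. Section 3 compares it with the earlier arguments and says which parts are taken from them.

\section{The characterization of indestructible countable tightness}

Fix a space $X$ and a point $x$ that is not isolated. No separation axiom is assumed. Put $Y=X\setminus\{x\}$ and
\[
  \Omega_x=\{A\subseteq Y: A \mbox{ meets every open neighborhood of } x\}.
\]
Countable tightness at $x$ says that every member of $\Omega_x$ includes a countable one. In a generic extension $X$ carries the topology generated by the ground model open sets, so $\Omega_x$ is computed there from the ground model neighborhoods of $x$. We call $X$ \emph{indestructibly countably tight at} $x$ if every countably closed poset forces that $X$ is countably tight at $x$. Three facts are immediate from the definitions.
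\begin{itemize}
\item[(a)] A subset of $Y$ that includes a member of $\Omega_x$ is in $\Omega_x$.
\item[(b)] A ground model set is in $\Omega_x$ in a generic extension if, and only if, it is in $\Omega_x$ in the ground model.
\item[(c)] In any model where $X$ is countably tight at $x$, if $\{z_\gamma:\gamma<\omega_1\}\in\Omega_x$, then $\{z_\gamma:\gamma<\alpha\}\in\Omega_x$ for all large enough $\alpha<\omega_1$.
\end{itemize}

The poset $\Fn$ consists of the countable partial functions from $\omega_1$ to $\omega$, ordered by reverse inclusion, and $\nodes$ is dense in it. Being countably closed, it preserves $\omega_1$ and adds no countable sequences of ground model elements (\cite{Kunen}, Chapter VII, \S 6).

\begin{definition}\label{tree}
An \emph{$x$-tightness tree} is a family $(y_f:f\in\nodes)$ of points of $Y$ such that $\{y_{f^\frown n}:n<\omega\}\in\Omega_x$ for every $f$. Given such a tree and a sequence $f$ of natural numbers of length at most $\omega_1$, we write
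\[
  B(f)=\{y_{f\res\gamma}:\gamma<\dom(f)\}.
\]
\end{definition}

The requirement $y_f\neq x$ is tacit in \cite{Sch}; see Remark C below.

The game $\gone^{\omega_1}(\Omega_x,\Omega_x)$ has an inning for each $\alpha<\omega_1$, in which ONE offers a set $O_\alpha\in\Omega_x$ and TWO takes a point $z_\alpha\in O_\alpha$. TWO wins if $\{z_\alpha:\alpha<\omega_1\}\in\Omega_x$, and ONE wins otherwise. A strategy for ONE is a function $\sigma:{}^{<\omega_1}Y\to\Omega_x$, applied to the sequence of TWO's earlier moves. Its values at sequences that cannot occur in play are irrelevant, and may be taken to be $Y$.

\begin{theorem}[Scheepers]\label{main}
Suppose that $X$ is countably tight at $x$. Then these six statements are equivalent:
\begin{enumerate}
\item Every countably closed poset forces that $X$ is countably tight at $x$.
\item $\Fn$ forces that $X$ is countably tight at $x$.
\item In every $x$-tightness tree, the $g\in\nodes$ with $B(g)\in\Omega_x$ form a dense subset of $\Fn$.
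\item In every $x$-tightness tree, each $g\in\nodes$ extends to an $f\in\branches$ with $B(f)\in\Omega_x$.
\item In every $x$-tightness tree, some $f\in\nodes$ has $B(f)\in\Omega_x$.
\item No strategy for ONE in $\gone^{\omega_1}(\Omega_x,\Omega_x)$ is winning.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} Statement (2) is a special case of (1).

\step{$(2)\Rightarrow(3)$}
Fix a tree and a condition $p$, and let $h:\omega_1\to\omega$ be a generic function extending $p$. For each ground model neighborhood $U$ of $x$ the set $\{f\in\nodes:y_f\in U\}$ is dense, since every node has an immediate successor in it. Hence $B(h)\in\Omega_x$ in the extension. By (2) and (c) there is an $\alpha<\omega_1$ with $\dom(p)\subseteq\alpha$ and $B(h\res\alpha)\in\Omega_x$. Now $h\res\alpha$ lies in the ground model and extends $p$, and by (b) we have $B(h\res\alpha)\in\Omega_x$ there too.

\step{$(3)\Rightarrow(4)$}
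Extend $g$ to a member of the dense set, continue with zeros, and use (a).

\step{$(4)\Rightarrow(5)$}
Take $g=\emptyset$ and apply (c) to the resulting branch.

\step{$(5)\Rightarrow(6)$}
Let $\sigma$ be a strategy for ONE. By countable tightness, fix for each $O\in\Omega_x$ points $e(O,n)\in O$, not necessarily distinct, with $\{e(O,n):n<\omega\}\in\Omega_x$. For $f\in\nodes$ let $f^*$ be the last entry of $f$, or $0$ if there is none, and define recursively
\[
  y_f=e\bigl(\sigma(y_{f\res\gamma}:\gamma<\dom(f)),\,f^*\bigr).
\]
The immediate successors of a node all use the same value of $\sigma$, so this is an $x$-tightness tree. Take $f$ as in (5) and extend it to any $h\in\branches$. By the displayed formula the points $y_{h\res\alpha}$, $\alpha<\omega_1$, are TWO's moves in a play against $\sigma$. TWO wins this play, as $B(h)\supseteq B(f)$.

\step{$(6)\Rightarrow(1)$}
Let $\poset$ be countably closed and let $p\Vdash\dot A\in\Omega_x$. By (b) and density it suffices to find a countable $C\in\Omega_x$ and an extension of $p$ forcing $\check C\subseteq\dot A$.

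Well-order $\poset$. ONE will record a condition $p_\alpha$ at the end of each inning $\alpha$. In inning $\alpha$, let $L_\alpha$ be the set of lower bounds of $\{p\}\cup\{p_\beta:\beta<\alpha\}$. ONE offers
\[
  O_\alpha=\{y\in Y:\mbox{ some member of }L_\alpha\mbox{ forces }\check y\in\dot A\}.
\]
When TWO takes $z_\alpha$, ONE records the first $p_\alpha\in L_\alpha$ that forces $\check z_\alpha\in\dot A$.

These moves are legal. The recorded conditions descend below $p$, so by countable closure there is a $q\in L_\alpha$. All extensions of $q$ are in $L_\alpha$, so $q\Vdash\dot A\subseteq\check O_\alpha$. Thus $O_\alpha\in\Omega_x$ by (a) and (b).

By (6), TWO wins some play against this strategy. By (c) there is an $\alpha<\omega_1$ such that, in this play, $C=\{z_\beta:\beta<\alpha\}\in\Omega_x$. Then $p_\alpha$ extends $p$ and forces $\check C\subseteq\dot A$. \hfill$\Box$

\section{Indestructibility for arbitrary families of sets}

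The proof used nothing about $\Omega_x$ except that it consists of the subsets of $Y$ that meet every member of a fixed ground model family. In particular we never intersected two neighborhoods. So let $\mathcal N$ be a nonempty family of nonempty subsets of a set $R$, and put
\[
  \mathcal A=\{A\subseteq R: A\cap N\neq\emptyset\mbox{ for all }N\in\mathcal N\}.
\]
In a generic extension $\mathcal A$ is recomputed from the same $R$ and $\mathcal N$. Call $\mathcal A$ \emph{countably tight} if each of its members includes a countable member.

\begin{theorem}\label{general}
If $\mathcal A$ is countably tight, then statements {\rm(1)--(6)} remain equivalent when $Y$, $\Omega_x$ and ``$X$ is countably tight at $x$'' are replaced throughout by $R$, $\mathcal A$ and ``$\mathcal A$ is countably tight''.
\end{theorem}

\noindent{\bf Proof.} Facts (a), (b) and (c) hold for $\mathcal A$. Repeat the proof of Theorem \ref{main}, letting $U$ range over $\mathcal N$ in $(2)\Rightarrow(3)$. \hfill$\Box$

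\medskip

Suppose that $R$ is the topology of a nonempty space and that $\mathcal N$ consists of the sets $\{U\in R:s\in U\}$, for $s$ a point of the space. Then $\mathcal A$ is the family of open covers, and we recover the characterizations of indestructibly Lindel\"of spaces in \cite{Tall} and \cite{ST}.

Theorem 2 of \cite{Sch} treats the families whose members are the sets $\{r\in R:\Psi(s,r)\}$, $s\in S$, where $\Psi$ is $s\in r$ or $r\in s$. Scheepers asks there which other formulas will do. By Theorem \ref{general} any formula will do whose truth on $S\times R$ is unchanged by countably closed forcing, for instance any bounded formula. Selection games in the generality of binary relations are studied by Dias and Scheepers in \cite{DS}.

\section{Remarks}

\noindent{\bf A.} \emph{What has been removed.} The proof in \cite{Sch}, the only earlier proof of Theorem \ref{main} known to us, runs three recursions over $\nodes$, each divided into a successor case and a limit case. Two of them build trees of conditions. The one in $(2)\Rightarrow(1)$ can be avoided by rearranging the implications. The one in $(6)\Rightarrow(1)$ then remains. It constructs a system of conditions, sets, enumerated countable subsets and points, subject to five inductive clauses, and it invokes countable tightness at every node.

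In the proof above ONE's moves need not be countable, and a condition is chosen only after TWO has moved. So there is nothing to thin out or enumerate, and the only thing to maintain is that the $p_\alpha$ descend. Since ONE uses all lower bounds at once, limit innings need no separate treatment. Countable tightness plays no part in defining the strategy. The one remaining recursion over $\nodes$ is the formula in $(5)\Rightarrow(6)$, which involves no forcing.

\medskip

\noindent{\bf B.} \emph{What has been kept.} Our proof simplifies the one in \cite{Sch} and is not independent of it. The generic branch in $(2)\Rightarrow(3)$ is the argument given there, which goes back to \cite{Shelah} and \cite{Tall}. The formula in $(5)\Rightarrow(6)$ merges the cases of the passage from strategies to trees in \cite{ST} and \cite{Sch}. The set of points that can be forced into $\dot A$ below a given condition occurs in \cite{Sch}, and Lambie-Hanson and Marun \cite{LM} use it to transfer winning strategies of TWO to generic extensions. Kada \cite{Kada} attaches names for ordinals to TWO's moves in a covering game while running a cut-and-choose game on the poset. This gives preservation by a wider class of posets; for the characterization of indestructibility itself he quotes \cite{Tall} and \cite{ST}. Our $(6)\Rightarrow(1)$ needs neither these names nor a second game.

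\medskip

\noindent{\bf C.} \emph{The labels of a tree.} Read literally, the definition in \cite{Sch} permits $y_f=x$ at the root and at nodes of limit length. This cannot be intended: if $y_\emptyset=x$ then no $B(f)$ is in $\Omega_x$, and (5) would fail even at the limit of a convergent sequence. One may instead permit such labels and read ``$B(f)\in\Omega_x$'' in (3)--(5) as ``$x\in\overline{B(f)}$''. The same proof covers this reading, because (a), (b) and (c) also hold for the subsets of $X$ having $x$ in their closure, and the tree built in $(5)\Rightarrow(6)$ lies in $Y$.

\section{An example}

Some restriction on the formula $\Psi$ of Section 2 is necessary. Assume that the Continuum Hypothesis, {\sf CH}, fails. Let $R=S=\omega_1$ and let $\Psi(s,r)$ say ``$s=r$, or {\sf CH} fails''. The corresponding family $\mathcal A$ consists of all nonempty subsets of $\omega_1$. It is countably tight and TWO wins every play, so (6) holds.

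Now $\Fn$ forces {\sf CH}: it adds no reals, and every member of ${}^\omega\omega$ occurs as a block of the generic function. If $\Psi$ is evaluated afresh in the extension, the family it defines there has $\omega_1$ as its only member. Thus (2) fails.

\end{document}
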